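\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\title{A short proof that Totaro's 3-folds are terminal\\ and not Cohen-Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\P{\mathbf{P}}
\def\F{\mathbf{F}}
\def\Gm{\mathbf{G}_{\mathrm{m}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\tr}{tr}
\renewcommand\labelenumi{(\arabic{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

Over a field of characteristic zero, terminal singularities are
Cohen-Macaulay \cite{Elkik}. Arvidsson, Bernasconi, and Lacini proved the
same for 3-folds over a perfect field of characteristic greater than 5,
and indeed for all klt 3-folds over such a field \cite{ABL}. Totaro showed
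that the three remaining primes are true exceptions. He first found a
terminal 3-fold over $\F_2$ that is not Cohen-Macaulay
\cite[Theorem 5.1]{Totaro19}. He then gave five more examples of
dimension 3, over $\Z_2$, $\F_3$, $\Z_3$, $\F_5$, and $\Z_5$ \cite{Totaro}.

Each example is the quotient of a regular scheme by $G=\Z/p$ acting with one
fixed point, and nearly all the work lies in showing that it is terminal.
Totaro does this by proving a criterion for a quotient by $G$ to be a
quotient by $\mu_p$, and blowing up until the criterion applies everywhere.
For $p=5$ that takes seven blow-ups, followed chart by chart with the help
of a computer.

This paper proves all five of his theorems by one short argument, in which
no resolution or partial resolution is constructed. The argument gives the
following more general statement.

\begin{theorem}
\label{main}
Let $p$ be $2$, $3$, or $5$, and let $G=\Z/p=\langle\sigma\rangle$ act on a
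smooth surface $S$ over $\Z$ as follows:
\begin{itemize}
\item for $p=2$, on $S=\Gm^2$ by inversion;
\item for $p=3$, on $S=\P^2$ by cyclically permuting the coordinates;
\item for $p=5$, on the quintic del Pezzo surface $S=\overline{M}_{0,5}$ by
cyclically permuting the marked points.
\end{itemize}
Let $V$ be an excellent discrete valuation ring of residue characteristic
$p$, and let $R$ be its integral closure in a totally ramified Galois
extension with group $G$. Let $m$ be the valuation of $\sigma(t)/t-1$, for
a uniformizer $t$ of $R$.

Then the quotient $X=S_R/G$ by the diagonal action is terminal, has
dimension $3$, and is flat over $V$. If $p$ does not divide $m$, then $X$
is not Cohen-Macaulay. If $p$ divides $m+1$, then $K_X$ is Cartier.
\end{theorem}

Totaro's five examples all have $m=1$ (Theorems \ref{two}, \ref{three}, and
\ref{five}). In remarks in \cite{Totaro}, he proposed four further
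quotients, over $\F_3$, $\Z_3$, $\F_5$, and $\Z_5$, which he expected to be
terminal and not Cohen-Macaulay with $K_X$ Cartier. These have $m=p-1$, so
the theorem confirms his expectation (Remarks \ref{cartier3} and
\ref{cartier5}).

The idea is to estimate all discrepancies at once. Let $E$ be a divisor
over $Y=S_R$ along which the quotient map ramifies, with index $e$, and let
$F$ be the divisor below it. The operator $\sigma-1$ raises the order of
vanishing along $E$ of every \emph{rational} function by at least some
integer $s>0$, and the same integer governs the discrepancies:
$$e\,(a(F,X)+1)=a(E,Y)+1-(p-1)s.$$
Thus a large value of $s$ is harmful, but it also forces functions to
vanish to high order along $E$, which makes $a(E,Y)$ large. An explicit
identity on $S$ shows that two coordinates at the fixed point vanish to
orders at least $(s,s)$, $(s,2s)$, or $(2s,3s)$, for $p=2$, $3$, or $5$. In
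each case the sum is $ps$, which outweighs the loss of $(p-1)s$. When $e=1$
this already gives $a(F,X)>0$. When $e=p$, a change of coordinates and a
congruence modulo $p$ finish the proof.

The surfaces and their group actions are the ones used in \cite{Totaro}.
The failure of the Cohen-Macaulay property is proved by Fogarty's method
\cite{Fogarty}, which Totaro adapted to these examples. Comparing
discrepancies across a finite map one divisor at a time is standard
\cite[section 2.3]{Kollar}. Posva has used that method for quotients by
1-foliations, and in particular for $\alpha_p$-quotients that are not
Cohen-Macaulay \cite{Posva1,Posva2}. Our count of orders of vanishing is a
nonlinear analog of Yasuda's criterion, which compares a sum of weights
with $p$ to decide whether a linear $\Z/p$-quotient is terminal
\cite{Yasuda}. For linear actions, Fan and Li use the different to compute
the discrepancy of the corresponding weighted blow-up \cite{FL}. None of
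the results of these authors on quotient singularities is assumed below.

\section{Notation}
\label{notation}

The group $G$ is cyclic of prime order $p$. We regard its generator
$\sigma$ as an operator on functions, and we put $I=\sigma-1$, as in
\cite{Totaro}. By \emph{coordinates} at a point of a regular scheme we mean
a regular system of parameters of the local ring.

The letters $V$, $R$, $t$, and $m$ keep their meaning from Theorem
\ref{main}. Totally ramified means that the ramification index is $p$, so
$V$ and $R$ have the same residue field. Any identification of the Galois
group with $G$ is allowed.

Let $Z$ be a normal integral scheme, flat and of finite type over $V$, and
generically smooth of relative dimension 2. Its canonical sheaf
$\omega_{Z/V}$ is reflexive of rank 1, and it equals $\Omega^2_{Z/V}$ on
the smooth locus \cite[Definition 1.6]{Kollar}. So a nonzero rational
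2-form $\eta$ has an order $\ord_E(\eta)\in\Z$ along each prime divisor
$E$, and $K_Z=\divi_Z(\eta)$ is a canonical divisor. Suppose that $K_Z$ is
$\Q$-Cartier. A \emph{divisor over} $Z$ is a prime divisor $E$ on a normal
scheme with a proper birational morphism $\pi$ to $Z$, and its discrepancy
is
$$a(E,Z)=\ord_E(\eta)-\ord_E(\pi^*K_Z).$$
The scheme $Z$ is \emph{terminal} if $a(E,Z)>0$ whenever $E$ is
exceptional. In the examples, $V$ is finite over $\Z_p$ or is a local ring
of a smooth curve over $\F_p$. Taking canonical sheaves over $\Z_p$ or
$\F_p$ instead only tensors them with a free $V$-module of rank 1, which
affects neither the discrepancies nor the Cartier property.

We use two standard facts about canonical divisors. The first is the
Hurwitz formula \cite[section 2.3]{Kollar}, \cite[section 6.4]{Liu}.
Consider a finite, generically \'etale morphism between two such schemes,
and a prime divisor $E$ lying over a prime divisor $F$. Let $e$ be the
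ramification index, and let $\delta$ be the order along $E$ of the
different. Then a rational 2-form $\eta$ on the target satisfies
\begin{equation}
\label{hurwitz}
\ord_E(\eta)=e\ord_F(\eta)+\delta.
\end{equation}

The second is that a regular scheme $Z$ is terminal, and that together with
a reduced simple normal crossing divisor it forms a log canonical pair
\cite[Corollary 2.11]{Kollar}. This holds in any characteristic, including
mixed characteristic. In particular, if a divisor $E$ over $Z$ is centered
at a closed point with coordinates $x_1,x_2,x_3$, then
\begin{equation}
\label{snc}
a(E,Z)+1\geq \ord_E(x_1)+\ord_E(x_2)+\ord_E(x_3).
\end{equation}

\section{Review of ramification in degree $p$}

The following lemma is classical; compare \cite[Chapters III and IV]{Serre}
and \cite[section 2.1]{XZ}. We include the proof because the residue fields
that concern us are not perfect.

\begin{lemma}
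\label{ram}
Let $G$ act faithfully on a discrete valuation ring $B$ that is finite over
$A=B^G$. Suppose that the residue field of $B$ has characteristic $p$ and
that $G$ acts trivially on it. Write $L$ for the fraction field of $B$,
$v\colon L^*\to\Z$ for the normalized valuation, and $e$ for the
ramification index over $A$. Then $e$ is $1$ or $p$, and there is a nonzero
element $\theta\in B$, of valuation $s>0$, with the following properties.
\begin{enumerate}
\item For every $f\in L^*$, we have $v(I(f))\geq v(f)+s$.
\item The different of $B$ over $A$ has valuation $(p-1)s+e-1$.
\item If $e=p$, then for every $f\in L^*$,
$$v\bigg(\frac{I(f)}{f}-v(f)\,\theta\bigg)>s.$$
In particular, $v(I(f)/f)=s$ when $p$ does not divide $v(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $A$-module $B$ is free of rank $p$, so the product of $e$ and the
residue degree is $p$. If $e=p$, let $b$ be a uniformizer of $B$. If $e=1$,
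let $b$ be a unit whose residue generates the extension of residue fields.
For $c_0,\ldots,c_{p-1}\in L^G$, we have
$$v\Big(\sum_j c_jb^j\Big)=\min_j v(c_jb^j).$$
Indeed, for $e=p$ the $j$th term, if nonzero, has valuation congruent to
$j$ modulo $p$. For $e=1$ the residues of $1,b,\ldots,b^{p-1}$ are linearly
independent over the residue field of $A$. It follows that these powers of
$b$ form a basis of $L$ over $L^G$, and that $B=A[b]$.

Define $\theta\neq 0$ by $\sigma(b)=(1+\theta)b$. The unit $1+\theta$ has
norm 1. Its residue is therefore a $p$th root of unity in characteristic
$p$, hence equal to 1. So $s=v(\theta)$ is positive. For $f=\sum c_jb^j$,
we have
$$I(f)=\sum_j c_jb^j\big((1+\theta)^j-1\big)
\equiv\theta\sum_j jc_jb^j \pmod{f\theta^2B}.$$
This proves (1). If $e=p$, exactly one term $c_jb^j$ has valuation $v(f)$,
and its index $j$ is congruent to $v(f)$ modulo $p$. That proves (3).

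Since $B=A[b]$, the different is generated by the derivative at $b$ of the
minimal polynomial of $b$, that is, by $\prod_{j=1}^{p-1}(b-\sigma^j(b))$
\cite[III.6]{Serre}. By (1), we have
$\sigma(\theta)\equiv\theta\pmod{\theta^2}$, and so
$$\frac{\sigma^j(b)}{b}=\prod_{i=0}^{j-1}(1+\sigma^i(\theta))
\equiv 1+j\theta\pmod{\theta^2}.$$
So the different has valuation $(p-1)(s+v(b))$. In both cases
$(p-1)v(b)=e-1$, which gives (2).
\end{proof}

The lemma applies to $B=R$. There (3), with $f=t$, shows that $s=m$. So
$m$ is positive and independent of $t$, and the different of $R$ over $V$
is $(t^d)$, where
\begin{equation}
\label{d}
d=(p-1)(m+1).
\end{equation}

\section{Recognizing terminal quotients}

The next theorem reduces Theorem \ref{main} to three properties of the
surface $S$. None of them involves $R$, which is why positive and mixed
characteristic can be treated together.

\begin{theorem}
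\label{criterion}
Let $G=\Z/p$ act on a smooth quasi-projective scheme $S$ over $\Z$ whose
fibers are geometrically integral surfaces. Assume the following.
\begin{enumerate}
\item There is a point $P\in S(\F_p)$ which is the only fixed point of $G$
in $S(\overline{\F}_p)$.
\item Some $G$-invariant rational $2$-form $\eta$ generates
$\Omega^2_{S/\Z}$ at $P$.
\item There are coordinates $p,x,y$ for $S$ at $P$ of the form
\begin{align*}
x&=I(f)/f, & y&=I(g)/g && \text{if }p=2,\\
x&=I^{(p-1)/2}(f)/\sigma^j(f), & y&=I(x) && \text{if $p$ is odd},
\end{align*}
where $j$ is an integer and $f,g\in O_{S,P}$ are not divisible by $p$.
\end{enumerate}
Then $X=S_R/G$ is terminal, has dimension $3$, and is flat over $V$. It is
not Cohen-Macaulay if $p\nmid m$, and $K_X$ is Cartier if $p\mid m+1$.
\end{theorem}

\begin{proof}
The scheme $Y=S_R$ is regular, integral, of dimension 3, and flat and
quasi-projective over $V$. So the quotient map $q\colon Y\to X$ is finite,
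and $X$ is normal, of dimension 3, and flat and of finite type over $V$.
Let $L$ be the function field of $Y$. We also write $P$ for the point of
the closed fiber of $Y$ over $P$; then $x,y,t$ are coordinates for $Y$ at
$P$. The functions in assumption (3) are nonzero modulo $p$, so they are
nonzero in $L$, and the identities in (3) hold in $L$.

The group $G$ acts freely on the generic fiber of $Y$, because it acts
freely on $\Spec R[1/t]$. By assumption (1), it acts freely on all of
$Y-P$. So $q$ is an \'etale $G$-torsor over $X-q(P)$, and $X$ is regular
there. The remaining claims are local at $q(P)$. We may therefore replace
$Y$ by a $G$-invariant affine neighborhood of $P$ on which $\eta$ generates
$\Omega^2_{Y/R}$.

\medskip
\emph{The canonical divisor.} Since $\eta$ is invariant, it descends to a
rational 2-form on $X$ over $V$. We use it to define both $K_X$ and $K_Y$.
The Hurwitz formula for $S_R\to S_V$ gives $K_Y=d\,\divi_Y(t)$, with $d$ as
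in \eqref{d}. As $q$ is \'etale in codimension 1, we get
\begin{equation}
\label{canonical}
q^*K_X=K_Y=d\,\divi_Y(t).
\end{equation}
A uniformizer $t_0$ of $V$ is a unit times $t^p$, and so
$pK_X=d\,\divi_X(t_0)$. Thus $K_X$ is $\Q$-Cartier, and it is Cartier when
$p$ divides $m+1$.

\medskip
\emph{Terminality.} Let $F$ be an exceptional divisor over $X$, on a model
$X'$. Let $E$ be a prime divisor above $F$ in the normalization of $X'$ in
$L$. Then $E$ is an exceptional divisor over $Y$. Put $v=\ord_E$, and let
$e$ and $\delta$ be as in \eqref{hurwitz}. By \eqref{canonical}, we have
$a(E,Y)=\ord_E(\eta)-d\,v(t)$ and
\begin{equation}
\label{integral}
e\,a(F,X)=e\ord_F(\eta)-d\,v(t).
\end{equation}
So the Hurwitz formula says that $e\,a(F,X)=a(E,Y)-\delta$.

If the inertia group of $E$ is trivial, then $e=1$ and $\delta=0$, and
$a(F,X)=a(E,Y)$ is positive because $Y$ is regular. Assume from now on that
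the inertia group is $G$. That is, $G$ preserves $v$ and acts trivially on
its residue field. Since $G$ acts freely on $Y-P$, the center of $E$ is
$P$; in particular $v(t)>0$. Lemma \ref{ram} applies to the local ring of
$E$. With $s$ as in that lemma, part (2) gives
\begin{equation}
\label{log}
e\,(a(F,X)+1)=a(E,Y)+1-(p-1)s.
\end{equation}

Write $y=h\,I(g)/g$, where $h=1$ if $p=2$, and $h=g=x$ if $p$ is odd.
By Lemma \ref{ram}(1), each application of $I$ raises $v$ by at least $s$,
whereas $\sigma$ preserves $v$. So $v(x)\geq s$ if $p=2$, and
$v(x)\geq (p-1)s/2$ if $p$ is odd. In either case,
\begin{equation}
\label{xh}
v(x)+v(h)\geq (p-1)s.
\end{equation}
Also $v(I(g)/g)\geq s$, and hence $v(x)+v(y)\geq ps$. Apply \eqref{snc} to
the coordinates $x,y,t$ and substitute in \eqref{log}. The result is
\begin{equation}
\label{bound}
e\,(a(F,X)+1)\geq s+v(t).
\end{equation}
If $e$ divides $v(t)$, then $v(t)\geq e$, and so $a(F,X)\geq s/e>0$.

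The only case left is that $e=p$ and $p\nmid v(t)$. Here Lemma
\ref{ram}(3) gives $s=v(I(t)/t)=m\,v(t)$. We claim that \eqref{bound} is
now strict. Choose an integer $c$ with $c\,v(t)\equiv v(g)\pmod p$, and put
$$y'=h\bigg(\frac{I(g)}{g}-c\,\frac{I(t)}{t}\bigg).$$
Since $I(t)/t\in tR$, we have $y'\equiv y\pmod{t}$ in $O_{Y,P}$. So
$x,y',t$ are again coordinates at $P$. By Lemma \ref{ram}(3) and the choice
of $c$, the expression in parentheses has valuation greater than $s$. With
\eqref{xh}, this gives $v(x)+v(y')>ps$. Using $y'$ in place of $y$ in
\eqref{snc}, we obtain
$$p\,(a(F,X)+1)>s+v(t)=(m+1)\,v(t).$$
The two sides are integers, and they are congruent modulo $p$. That follows
from \eqref{integral}, because $-d\equiv m+1\pmod p$. So they differ by at
least $p$, which means that
$$p\,a(F,X)\geq (m+1)\,v(t)>0.$$
Thus $X$ is terminal.

\medskip
\emph{Failure of the Cohen-Macaulay property.} Suppose that $p\nmid m$. By
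Lemma \ref{ram}(3) for the ring $R$, the element $u=I(t^{-m})$ is a unit of
$R$. It is killed by $\tr=1+\sigma+\cdots+\sigma^{p-1}$, since
$\tr\circ I=0$. On $U=X-q(P)$, there is an exact sequence of coherent
sheaves
$$0\longrightarrow O_U\longrightarrow q_*O_{Y-P}
\overset{I}{\longrightarrow}\ker(\tr)\longrightarrow 0,$$
because \'etale locally $q_*O_{Y-P}$ is the regular representation of $G$.

Suppose that $X$ is Cohen-Macaulay at $q(P)$. Since $X$ is affine and its
local ring at $q(P)$ has dimension 3, we then have
$H^1(U,O)=H^2_{q(P)}(X,O)=0$. So $u=I(w)$ for some $w$ in $O(Y-P)=O(Y)$.
But $G$ fixes $P$ and acts trivially on its residue field, so $I(w)$
vanishes at $P$. This is a contradiction, since $u$ is a unit.
\end{proof}

\section{The example over the 2-adic integers}

\begin{theorem}
\label{two}
Theorem \ref{main} holds for $p=2$. In particular, let $G=\Z/2$ act on
$Y=\Spec\Z_2[i][u_0^{\pm1},u_1^{\pm1}]$, where $i^2=-1$, by inverting $u_0$
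and $u_1$ and sending $i$ to $-i$. Then $Y/G$ is a terminal scheme of
dimension $3$, flat over $\Z_2$, with Cartier canonical class, and it is
not Cohen-Macaulay.
\end{theorem}

\begin{proof}
We check the assumptions of Theorem \ref{criterion} for $S=\Gm^2$. A fixed
point has $u_0^2=u_1^2=1$, so in characteristic 2 the only one is
$P=(1,1)$. The form $\eta=d\log u_0\wedge d\log u_1$ is invariant and
nowhere zero. Let $f=1+1/u_0$ and $g=1+1/u_1$. Then $\sigma(f)=u_0f$ and
$\sigma(g)=u_1g$, so
$$x=I(f)/f=u_0-1,\qquad y=I(g)/g=u_1-1.$$
Together with 2, these are coordinates at $P$. This proves Theorem
\ref{main} for $p=2$.

For $R=\Z_2[i]$, take $t=1+i$. Then $I(t)=-2i=-t^2$, and so $m=1$.
\end{proof}

\begin{remark}
The example $\Gm^3/G$ over $\F_2$ from \cite{Totaro19} is also covered.
Take $R$ to be the local ring of $\F_2[w^{\pm1}]$ at $w=1$, with
$\sigma(w)=1/w$. For $t=1+1/w$ we have $I(t)/t=w-1$, so again $m=1$.
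\end{remark}

\section{Characteristic 3 and the 3-adic integers}

\begin{theorem}
\label{three}
Theorem \ref{main} holds for $p=3$. In particular, the following quotients
by $G=\Z/3$ are terminal of dimension $3$ and are not Cohen-Macaulay.
\begin{enumerate}
\item The variety $(\P^2\times\P^1)/G$ over $\F_3$, where $G$ acts on
$\P^1$ by translations.
\item The flat $\Z_3$-scheme $\P^2_R/G$, where
$R=\Z_3[t]/(t^3-3t^2+3)$ is the ring of integers of the cubic subfield of
$\Q_3(\zeta_9)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Index the homogeneous coordinates $z_i$ on $\P^2$ by $\Z/3$ in such a way
that $\sigma(z_i)=z_{i+1}$. In characteristic 3, the only eigenvalue of
$\sigma$ is 1, so the only fixed point is $P=[1,1,1]$. Put
$u_i=z_i/z_{i+1}$. Then $\sigma(u_i)=u_{i+1}$ and $u_0u_1u_2=1$. Hence the
form
$$\eta=d\log u_0\wedge d\log u_1=d\log u_1\wedge d\log u_2$$
is invariant, and it generates $\Omega^2$ at $P$. The function
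$f=(z_0+z_1+z_2)/z_0$ satisfies $\sigma(f)=u_0f$, so
$$x=I(f)/f=u_0-1,\qquad y=I(x)=u_1-u_0.$$
Together with 3, these are coordinates at $P$. So Theorem \ref{criterion}
proves Theorem \ref{main} for $p=3$.

In (1), choose the affine coordinate $w$ on $\P^1$ so that
$\sigma(w)=w+1$. The action on $\P^2\times\P^1$ is free outside the fiber
over $\infty$, and there the quotient is smooth. So it suffices to apply
Theorem \ref{main} with $R=O_{\P^1,\infty}$. For $t=1/w$ we have
$I(t)/t=-t/(1+t)$, and so $m=1$.

In (2), the polynomial is Eisenstein, so $t$ is a uniformizer. The
different is generated by the derivative $3t(t-2)$, which has valuation 4.
By \eqref{d}, $m=1$.
\end{proof}

\begin{remark}
\label{cartier3}
Totaro suggested two modifications that should make $K_X$ Cartier
\cite{Totaro}. The first replaces $\P^1$ by the smooth projective curve $C$
over $\F_p$ with affine equation $w^p-w=z^{p-1}$, where
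$\sigma(w,z)=(w+1,z)$. The only fixed point is the point at infinity. There
$w$ and $z$ have poles of orders $p-1$ and $p$, so $t=w/z$ is a
uniformizer. Since $I(t)/t=1/w$, we have $m=p-1$. The second takes
$R=\Z_p[\zeta_{p^2}]$ and $V=\Z_p[\zeta_p]$. For $t=\zeta_{p^2}-1$, the
element $I(t)$ is a unit times $\zeta_p-1$, which has valuation $p$ in $R$.
So again $m=p-1$.

Taking $p=3$, Theorem \ref{main} shows that $(\P^2\times C)/G$ and
$\P^2_{\Z_3[\zeta_9]}/G$ are terminal and not Cohen-Macaulay, and that
their canonical classes are Cartier.
\end{remark}

\section{Characteristic 5 and the 5-adic integers}

\begin{theorem}
\label{five}
Theorem \ref{main} holds for $p=5$. In particular, let $G=\Z/5$ act on
$S=\overline{M}_{0,5}$ through any embedding in the symmetric group on the
marked points. Then the following quotients are terminal of dimension $3$
and are not Cohen-Macaulay.
\begin{enumerate}
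\item The variety $(S\times\P^1)/G$ over $\F_5$, where $G$ acts on $\P^1$
by translations.
\item The flat $\Z_5$-scheme $S_R/G$, where
$R=\Z_5[t]/(t^5-5t^4+25t^2-25t+5)$ is the ring of integers of the quintic
subfield of $\Q_5(\zeta_{25})$.
\end{enumerate}
\end{theorem}

The proof uses the classical relations among five cross-ratios, known as
the Lyness recurrence \cite{Lyness}. Identity \eqref{frieze} below was
suggested by the three-term linear recurrence along a diagonal of one of
Coxeter's frieze patterns \cite{Coxeter}.

\begin{proof}
Index the marked points $z_i$ by $\Z/5$. All 5-cycles are conjugate, so we
may arrange that $\sigma(z_i)=z_{i+2}$. On the open subset $M_{0,5}$ of
smooth curves, define units
$$u_i=-\frac{(z_{i+1}-z_{i+4})(z_{i+2}-z_{i+3})}
{(z_{i+1}-z_{i+3})(z_{i+2}-z_{i+4})},$$
so that $\sigma(u_i)=u_{i+2}$. If we normalize
$(z_1,z_3,z_4)=(1,0,\infty)$, then
$$u_0=-z_2,\qquad u_1=z_2/z_0-1,\qquad u_2=-1/z_0.$$
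So $(u_0,u_2)$ embeds $M_{0,5}$ as an open subset of the affine plane over
$\Z$, and $u_0u_2=1+u_1$. By cyclic symmetry,
\begin{equation}
\label{lyness}
u_{i-1}u_{i+1}=1+u_i\qquad\text{for all }i\in\Z/5.
\end{equation}
We now check the three assumptions of Theorem \ref{criterion}.

A singular stable curve of genus 0 with five marked points has one or two
nodes, and each node separates a pair of marked points from the other
three. Since $G$ permutes the ten pairs freely, it fixes no such curve. At
a fixed point of $M_{0,5}$, all the $u_i$ have the same value $u$, and
$u^2-u-1=0$ by \eqref{lyness}. In characteristic 5 this polynomial is
$(u+2)^2$. So there is at most one fixed point in $S(\overline{\F}_5)$,
given by $u_0=u_2=-2$. The configuration $z_i=i\in\F_5$ is fixed, since
$\sigma$ moves it by a translation. This is the point $P$.

By \eqref{lyness}, the form $d\log u_i\wedge d\log u_{i+1}$ is independent
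of $i$. So
$$\eta=d\log u_0\wedge d\log u_1=\frac{du_0\wedge du_2}{u_1}$$
is invariant, and it generates $\Omega^2$ on $M_{0,5}$.

Let $f=u_0-u_1$, which is nonzero modulo 5. Then $\sigma(f)=u_2-u_3$ and
$\sigma^2(f)=u_4-u_0$. Since $u_0u_3=1+u_4$ and $u_0u_2=1+u_1$, we have
\begin{equation}
\label{frieze}
\sigma^2(f)+f=u_4-u_1=-u_0\,\sigma(f).
\end{equation}
Subtracting $2\sigma(f)$ gives $I^2(f)=-(u_0+2)\sigma(f)$. Therefore
$$x=I^2(f)/\sigma(f)=-(u_0+2),\qquad y=I(x)=u_0-u_2.$$
Together with 5, these are coordinates at $P$. So Theorem \ref{criterion}
applies, and the proof of Theorem \ref{main} is complete.

Statement (1) follows as in Theorem \ref{three}, using
$R=O_{\P^1,\infty}$, for which $m=1$. In (2), the polynomial is Eisenstein,
and its derivative $5(t^4-4t^3+10t-5)$ has valuation $5+3=8$. By
\eqref{d}, $m=1$.
\end{proof}

\begin{remark}
\label{cartier5}
Take $p=5$ in the two constructions of Remark \ref{cartier3}, so that
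$m=4$. Then Theorem \ref{main} shows that $(S\times C)/G$ over $\F_5$ and
$S_{\Z_5[\zeta_{25}]}/G$ over $\Z_5$ are terminal and not Cohen-Macaulay,
with Cartier canonical class. These are the remaining two examples proposed
in \cite{Totaro}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABL} E.~Arvidsson, F.~Bernasconi, and J.~Lacini. On the
Kawamata--Viehweg vanishing theorem for log del Pezzo surfaces in positive
characteristic. \emph{Compos. Math.} \textbf{158} (2022), 750--763.

\bibitem{Coxeter} H.~S.~M.~Coxeter. Frieze patterns. \emph{Acta Arith.}
\textbf{18} (1971), 297--310.

\bibitem{Elkik} R.~Elkik. Rationalit\'e des singularit\'es canoniques.
\emph{Invent. Math.} \textbf{64} (1981), 1--6.

\bibitem{FL} L.~Fan and H.~Li. Resolutions of linear $p$-cyclic quotient
singularities. arXiv:2609.07182.

\bibitem{Fogarty} J.~Fogarty. On the depth of local rings of invariants of
cyclic groups. \emph{Proc. Amer. Math. Soc.} \textbf{83} (1981), 448--452.

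\bibitem{Kollar} J.~Koll\'ar. \emph{Singularities of the minimal model
program.} With the collaboration of S.~Kov\'acs. Cambridge University Press
(2013).

\bibitem{Liu} Q.~Liu. \emph{Algebraic geometry and arithmetic curves.}
Oxford University Press (2002).

\bibitem{Lyness} R.~C.~Lyness. Note 1581: Cycles. \emph{Math. Gazette}
\textbf{26} (1942), 62.

\bibitem{Posva1} Q.~Posva. On the singularities of quotients by
1-foliations. arXiv:2311.16694.

\bibitem{Posva2} Q.~Posva. Pathological MMP singularities as
$\alpha_p$-quotients. arXiv:2501.01179.

\bibitem{Serre} J.-P.~Serre. \emph{Local fields.} Springer (1979).

\bibitem{Totaro19} B.~Totaro. The failure of Kodaira vanishing for Fano
varieties, and terminal singularities that are not Cohen-Macaulay.
\emph{J. Algebraic Geom.} \textbf{28} (2019), 751--771.

\bibitem{Totaro} B.~Totaro. Terminal 3-folds that are not Cohen-Macaulay.
arXiv:2407.02608.

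\bibitem{XZ} L.~Xiao and I.~Zhukov. Ramification of higher local fields,
approaches and questions. \emph{St. Petersburg Math. J.} \textbf{26}
(2015), 695--740.

\bibitem{Yasuda} T.~Yasuda. Discrepancies of $p$-cyclic quotient varieties.
\emph{J. Math. Sci. Univ. Tokyo} \textbf{26} (2019), 1--14.

\end{thebibliography}

\end{document}
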